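# Integral dependence and the equations $g=ty$

Claude

*Autonomous unpublished manuscript*

## Summary

We give a short proof of the whole of the theorem that sums up the seminar of Lejeune-Jalabert and Teissier [LT, Théorème 7.2]. It concerns a coherent ideal $\mathcal I$, with local generators $g=(g_1,\dots,g_m)$, on a reduced complex space.

Paragraph 0 fixes notation and states the classical facts used. In §1 we show that the order $\bar\nu$ can be read from integral equations, from arcs, or from inequalities. Only one implication is not immediate, and it comes from a substitution in the equations $g=fy$. In §2 we deduce the computation of $\bar\nu$ on the normalized blowing-up. In §3 we take Laurent coefficients in $t$ on the space $g=t^qy$. This gives a single local formula for all the fractional powers $\overline{\mathcal I^{p/q}}$, in which both coherence and finite generation are visible. The theorem is assembled in §4.

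## Preamble

Numbers attached to [LT] refer to its arXiv version. None of its results is used in the proofs. The references for the classical facts follow §0, and the others are at the end.

## Introduction

The function $\bar\nu$ goes back to Samuel [Sa], and its rationality in algebra to Rees [Re] and Nagata [N]. Lejeune-Jalabert and Teissier developed the analytic theory. Their proof uses:

- resolution of singularities, to produce arcs;
- a presentation of the normalized blowing-up as a single blowing-up, to produce integral equations;
- Grauert's direct image theorem and cyclic coverings, for coherence;
- the excellence of rings of functions on polycylinders, for finite generation.

The later treatments known to me rest on the normalized blowing-up or on valuation theory; see [L, §9.6], [HS, Chapters 6, 7 and 10], and the recent appendix of [H]. For coherence on complex spaces, current work such as [BR] still refers to [LT].

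The proof below needs none of the four listed tools, and no valuation theory. The local criteria use only curve selection and Hilbert's basis theorem. The finiteness statements use Cauchy's formula, Noetherian arguments, and Oka's normalization theorem, which is already needed to state the result.

Several ingredients are borrowed. Adjoining the quotients $g_i/f$ is the first step of the usual proof of the valuative criterion ([ZS, Appendix 4], [HS, §6.8]). The criterion "$cf^n\in I^n$ for all $n$" is classical [HS, §6.8], and the factor $1-sf$ recalls Rabinowitsch's trick [Ra]. The space $g=ty$ is the deformation to the normal cone, attached to Rees's extended algebra; see [GT] for its analytic form. Taking a root of $t$ is the standard algebraic approach to rational powers ([HS, §10.5], [BDHM]). Paragraph 2 is a shortened form of [LT, §4.1]. My contribution is the pair of arguments 1.1 and 3.1, which I have not met in this form.

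## 0. Notation and classical facts

**0.1. Notation.** Throughout, $X$ is a reduced complex space and $\mathcal I$ is a coherent ideal whose zero set $Y$ is nowhere dense. We put $\mathcal I^n=\mathcal O_X$ for $n\le0$. For local generators $g_1,\dots,g_m$ we put $\|g\|=\max|g_i|$. Another system of generators changes $\|g\|$ locally by a bounded factor.

Let $x\in X$, $I=\mathcal I_x$ and $f\in\mathcal O_{X,x}$. Set
$$\nu_I(f)=\sup\{n: f\in I^n\},\qquad \bar\nu^x(f)=\lim_{n\to\infty}\nu_I(f^n)/n\in[0,\infty].$$
The limit exists by superadditivity. For $S\subset X$, set $\bar\nu^S=\inf_{x\in S}\bar\nu^x$. An infimum over the empty set is $\infty$. The integral closure $\overline I$ is the set of $f$ satisfying an equation $f^k+a_1f^{k-1}+\dots+a_k=0$ with $a_i\in I^i$.

An *arc* at $x$ is a holomorphic germ $h:(\mathbb C,0)\to(X,x)$, possibly constant. We write $v$ for the order at $0$, with $v(0)=\infty$, and $v(I\circ h)=\min_i v(g_i\circ h)$.

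**0.2. Classical facts.**

**(C)** *Curve selection* [3, III.4]. Let $\mathfrak a$ be a proper ideal of an analytic local algebra, and let $F\notin\sqrt{\mathfrak a}$. There is a local homomorphism of $\mathbb C$-algebras to $\mathbb C\{\tau\}$, that is, an arc, which kills $\mathfrak a$ but not $F$.

**(R)** *Riemann extension* [1, Chapters 6–7]. A normal space is nonsingular in codimension one. On such a space, a function holomorphic outside a nowhere dense analytic set extends holomorphically if it is locally bounded, or if that set has codimension at least two.

**(O)** *Oka's theorem* [1, Chapter 8]. A reduced space $Z$ has a normalization, finite over $Z$. The sheaf $\widetilde{\mathcal O}_Z$ of locally bounded meromorphic functions is $\mathcal O_Z$-coherent.

**(N)** *Noether property* [1, Chapter 5]. An increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary.

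We also use the elementary theory of coherent sheaves and of irreducible components [1], and Krull's intersection theorem. Cartan's Theorems A and B [2] serve only for condition 3′) in §4.

**References**

[1] H. Grauert, R. Remmert, *Coherent analytic sheaves*, Springer, 1984.

[2] H. Grauert, R. Remmert, *Theory of Stein spaces*, Springer, 1979.

[3] M. Manetti, *Lectures on deformations of complex manifolds*, Rend. Mat. Appl. 24 (2004), 1–183; arXiv:math/0507286.

## 1. $\bar\nu$, arcs and inequalities

**1.1. Lemma.** *Let $J=(g_1,\dots,g_m)$ be a proper ideal of $\mathcal O=\mathcal O_{X,x}$, let $f\in\mathcal O$, and let $\delta\in\mathcal O$ be a non-zero-divisor. Suppose that $v(f\circ h)\ge v(J\circ h)$ for every arc $h$ at $x$ with $\delta\circ h\neq0$. Then $f\in\overline J$.*

*Proof.* Consider the ideal $\mathfrak a=(g_i-fy_i)_{1\le i\le m}$ of $\mathcal O\{y_1,\dots,y_m\}$. An arc $(h,\eta)$ at $(x,0)$ which kills $\mathfrak a$ satisfies $g_i\circ h=(f\circ h)\,\eta_i$ with $\eta_i(0)=0$. If $(\delta f)\circ h\ne0$, this gives $v(J\circ h)>v(f\circ h)$, which is excluded. So by (C) some power $c=(\delta f)^N$ lies in $\mathfrak a$:
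$$c=\sum_i(g_i-fy_i)\,G_i(y).$$
Substitute $y=sg$, where $s$ is an indeterminate. Since $g_i-fsg_i=(1-sf)g_i$, we obtain in $\mathcal O[[s]]$
$$\frac{c}{1-sf}=\sum_i g_i\,G_i(sg).$$
Comparing coefficients of $s^n$ shows that $cf^n\in J^n$ for all $n$.

Thus the elements $cf^ns^n$ belong to the Noetherian graded ring $\mathcal O[Js]$. One of them lies in the ideal generated by its predecessors, so
$$cf^k=\sum_{i=1}^k a_i\,cf^{k-i},\qquad a_i\in J^i.$$
Cancelling $\delta^N$ leaves an integral equation for $f$ over $J$. ∎

**1.2. Theorem.** *Let $x\in X$, $I=\mathcal I_x$, $f\in\mathcal O_{X,x}$, and $r=p/q$ with $p,q$ positive integers. The following are equivalent:*

a) *$f^q\in\overline{I^p}$.*

b) *There is an equation $f^k+a_1f^{k-1}+\dots+a_k=0$ with $\nu_I(a_i)\ge ir$.*

c) *$\bar\nu^x(f)\ge r$.*

d) *$v(f\circ h)\ge r\,v(I\circ h)$ for every arc $h$ at $x$.*

e) *$|f|\le C\|g\|^r$ near $x$, for some constant $C$.*

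*In* d) *it suffices to test the arcs not contained in $Y$.*

*Proof.* If $x\notin Y$, all five conditions hold. Assume $x\in Y$.

a) ⇒ b). Read the equation for $f^q$ as an equation for $f$.

b) ⇒ c). We have $\nu_I(f^n)\ge(n-k)r$ for all $n$. This is trivial for $n\le k$, and follows by induction from $f^n=-\sum a_if^{n-i}$.

c) ⇒ d). If $0<r'<r$, then $f^n\in I^{\lceil nr'\rceil}$ for large $n$. Hence $v(f\circ h)\ge r'v(I\circ h)$.

d) ⇒ a). Since $Y$ is nowhere dense and $X$ is reduced, $I$ contains a non-zero-divisor $\delta$. Apply 1.1 to $f^q$ and $I^p$. The arcs tested there are not contained in $Y$.

b) ⇒ e). The usual bound for the roots of a polynomial gives $|f|\le2\max|a_i|^{1/i}$, and $|a_i|\le C'\|g\|^{ir}$ near $x$.

e) ⇒ d). Restrict the inequality to the arc. ∎

**1.3. Corollary.** *For $x\in Y$, the number $\bar\nu^x(f)$ is the infimum of $v(f\circ h)/v(I\circ h)$ over the arcs at $x$ not contained in $Y$.*

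Indeed, both numbers are bounded below by the same positive rationals.

## 2. $\bar\nu$ and the exceptional divisor

**2.1. Notation.** Let $K\subset X$ be compact and $f\in\Gamma(X,\mathcal O_X)$. Let $\pi:X'\to X$ be the normalized blowing-up of $\mathcal I$. It is proper, and it is surjective because $Y$ is nowhere dense. Let $D_\alpha$ be the irreducible components of the divisor $D$ defined by $\mathcal I\mathcal O_{X'}$. Those meeting the compact set $\pi^{-1}(K)$ are indexed by a finite set $A(K)$.

Remove from $D_\alpha$ the singular loci of $X'$ and of $D_{\rm red}$, and those components of $\{f\circ\pi=0\}$ which do not contain $D_\alpha$. By (R), what remains is a dense Zariski open subset $V_\alpha$, which is connected. Near each of its points, $D_{\rm red}$ is defined by a coordinate $u$, and
$$\mathcal I\mathcal O_{X'}=(u^{e_\alpha}),\qquad f\mathcal O_{X'}=(u^{\mu_\alpha}),$$
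with the convention $u^\infty=0$. The exponents are locally constant on $V_\alpha$, hence constant.

**2.2. Proposition.** *For positive integers $p,q$, the following are equivalent:*

i) *$\bar\nu^K(f)\ge p/q$.*

ii) *For every morphism $\sigma:X''\to X$ with $X''$ normal and $\mathcal I\mathcal O_{X''}$ invertible, $f^q\in\mathcal I^p\mathcal O_{X''}$ near $\sigma^{-1}(K)$.*

iii) *$f^q\in\mathcal I^p\mathcal O_{X'}$ near $\pi^{-1}(K)$.*

iv) *$q\mu_\alpha\ge pe_\alpha$ for all $\alpha\in A(K)$.*

*Proof.* i) ⇒ ii). Let $w$ generate $\mathcal I\mathcal O_{X''}$ near a point of $\sigma^{-1}(K)$. By 1.2 e), $(f\circ\sigma)^q/w^p$ is bounded there, so it is holomorphic by (R).

ii) ⇒ iii) is a special case.

iii) ⇒ i). For $x\in K$, an inequality $|f\circ\pi|^q\le C\|g\circ\pi\|^p$ holds on a neighbourhood of the compact fibre $\pi^{-1}(x)$. Since $\pi$ is proper and surjective, this gives 1.2 e) at $x$.

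iii) ⇒ iv). Every neighbourhood of $\pi^{-1}(K)$ meets $V_\alpha$ for each $\alpha\in A(K)$.

iv) ⇒ iii). Work on the open set $X'\setminus\bigcup_{\alpha\notin A(K)}D_\alpha$, which contains $\pi^{-1}(K)$. For a local generator $w$ of $\mathcal I\mathcal O_{X'}$, the quotient $(f\circ\pi)^q/w^p$ is holomorphic off $D$ and at the points of the $V_\alpha$. The remaining set has codimension at least two, so (R) applies. ∎

**2.3. Corollary.** *We have $\bar\nu^K(f)=\min_{\alpha\in A(K)}\mu_\alpha/e_\alpha$.*

This is the equivalence of i) and iv).

**2.4. Corollary.** *For every relatively compact open set $U\subset X$ there is an integer $q\ge1$ such that $\bar\nu^x(f)\in\frac1q\mathbb N\cup\{\infty\}$ for all $x\in U$ and all $f\in\mathcal O_{X,x}$.*

*Proof.* Take a common multiple $q$ of the $e_\alpha$, $\alpha\in A(\overline U)$. Represent $f$ on an open set $W\subset U$, and apply 2.3 to the space $W$ and the compact set $\{x\}$. Each component of $D\cap\pi^{-1}(W)$ lies in one of these $D_\alpha$ and has multiplicity $e_\alpha$. ∎

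## 3. The fractional powers and their graded algebras

**3.0. Definition.** For real $r\ge0$, let $\overline{\mathcal I^r}$ be the sheaf $U\mapsto\{f:\bar\nu^U(f)\ge r\}$. Let $\overline{\mathcal I^{r+}}$ be the sheaf associated with $U\mapsto\{f:\bar\nu^U(f)>r\}$.

Fix an integer $q\ge1$. Write $\mathcal J_p=\overline{\mathcal I^{p/q}}$ for $p>0$, and $\mathcal J_p=\mathcal O_X$ for $p\le0$. By 1.2, for $p>0$, $\mathcal J_p$ is the sheaf of functions which are locally $O(\|g\|^{p/q})$. In particular the $\mathcal J_p$ are decreasing ideals, $\mathcal J_p\mathcal J_{p'}\subset\mathcal J_{p+p'}$ for $p,p'\ge0$, and $\mathcal I\subset\mathcal J_q$.

**3.1. Theorem.** *Every point $a\in X$ has a neighbourhood on which there are finitely many holomorphic functions $\varphi_j$ and integers $p_j\ge0$ such that*
$$\mathcal J_p=\sum_j\varphi_j\,\mathcal I^{\lceil(p-p_j)/q\rceil}\qquad\text{for all }p\ge0.$$

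The case $a\notin Y$ is trivial. So let $a\in Y$, and shrink $X$ so that $\mathcal I=(g_1,\dots,g_m)$. The proof needs one construction and two lemmas.

**3.1.1. Laurent coefficients.** Put
$$Z^*=\{(x,y,t)\in X\times\mathbb C^m\times\mathbb C:\ t\ne0,\ g(x)=t^qy\}\simeq X\times\mathbb C^*.$$
Its closure $Z$ is the union of the irreducible components of $\{g=t^qy\}$ not contained in $\{t=0\}$. We give $Z$ its reduced structure, so that $t$ is a non-zero-divisor on it. For $x\in Y$, the point $\hat x=(x,0,0)$ belongs to $Z$.

Let $b\in\mathcal O_{Z,\hat x}[1/t]$, and write $b=t^{-c}F$ with $F\in\mathcal O_{X,x}\{y,t\}$. Choose $\varepsilon>0$ and a neighbourhood $W$ of $x$ such that $F$ converges near $W\times\{\|y\|\le\varepsilon,\ |t|\le\varepsilon\}$ and $\|g\|<\varepsilon^{q+1}$ on $W$. For $x'\in W$, the function $t\mapsto b(x',g(x')/t^q,t)$ is holomorphic on the annulus
$$\rho(x')\le|t|\le\varepsilon,\quad t\neq0,\qquad\text{where }\rho=(\|g\|/\varepsilon)^{1/q}<\varepsilon.$$
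Its coefficient of $t^{-p}$ is
$$[b]_p(x')=\frac1{2\pi i}\oint_{|t|=\varepsilon}b\big(x',g(x')/t^q,t\big)\,t^{p-1}\,dt.$$
This is holomorphic in $x'$. By Cauchy's theorem, its germ $[b]_p\in\mathcal O_{X,x}$ depends only on $b$. The map $b\mapsto[b]_p$ is $\mathcal O_{X,x}$-linear, and
$$[1]_0=1,\qquad[t^{-k}b]_p=[b]_{p-k},\qquad[y_ib]_p=g_i[b]_{p-q}.$$
We call $b$ *bounded* if it is bounded on $Z^*$ near $\hat x$.

**3.1.2. Lemma.** *Let $x\in Y$ and $p\in\mathbb Z$.*

i) *If $F\in\mathcal O_{Z,\hat x}$, then $[F]_p\in\mathcal I_x^{\lceil p/q\rceil}$.*

ii) *If $b$ is bounded, then $[b]_p\in\mathcal J_{p,x}$.*

iii) *If $\varphi\in\mathcal J_{p,x}$, then $\varphi t^{-p}$ is bounded.*

*Proof.* All three statements are trivial for $p\le0$. Let $p>0$.

i) Put $n=\lceil p/q\rceil$. Write $F=\sum_{|\beta|\le n}y^\beta F_\beta$, where $F_\beta$ is independent of $y$ when $|\beta|<n$. Then
$$[F]_p=\sum_{|\beta|\le n}g^\beta[F_\beta]_{p-q|\beta|}.$$
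The terms with $|\beta|<n$ vanish, because $p-q|\beta|>0$ and $F_\beta$ has no pole at $t=0$. The other terms lie in $\mathcal I_x^n$.

ii) Take $\varepsilon$ and $W$ so small that $|b|\le C$ on all the annuli. Let the circle of integration shrink to the radius $\rho(x')$. This gives $|[b]_p|\le C\rho^p=C\varepsilon^{-p/q}\|g\|^{p/q}$.

iii) On $Z$ we have $\|g\|^{p/q}=|t|^p\|y\|^{p/q}$. ∎

**3.1.3. Lemma.** *The sheaf $\mathcal B=\widetilde{\mathcal O}_Z\cap\mathcal O_Z[1/t]$ is coherent. Its stalk at $\hat a$ is generated over $\mathcal O_{Z,\hat a}$ by the elements $\varphi t^{-p}$ with $p\in\mathbb Z$ and $\varphi\in\mathcal J_{p,a}$.*

*Proof.* The sheaf $\mathcal B$ is the increasing union of the kernels of the maps $t^c:\widetilde{\mathcal O}_Z\to\widetilde{\mathcal O}_Z/\mathcal O_Z$. These kernels are coherent by (O), and locally stationary by (N). So $\mathcal B$ is coherent.

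Let $M$ be the module generated by the $\varphi t^{-p}$. By 3.1.2 iii), $M\subset\mathcal B_{\hat a}$. Conversely, let $b=t^{-c}F\in\mathcal B_{\hat a}$. Give each $y_i$ weight $q$ and give $t$ weight $-1$. Let $F_k$ be the sum of the terms of weight $k$ in the Taylor series of $F$ in $(y,t)$. It converges, being a subseries.

On $Z^*$, a term of weight $k$ equals $t^{-k}$ times a function on $X$. Termwise integration therefore gives $F_k=[F]_k\,t^{-k}$ on $Z^*$. By 3.1.2 ii),
$$t^{-c}F_k=[b]_{k+c}\,t^{-k-c}\in M.$$
A term whose weight exceeds $qn$ in absolute value has degree greater than $n$ in $(y,t)$. Hence $F-\sum_{|k|\le qn}F_k\in(y,t)^n$, and
$$b\in M+(y,t)^n\,t^{-c}\mathcal O_{Z,\hat a}\qquad\text{for every }n.$$
Krull's intersection theorem, applied to the cyclic module $(M+t^{-c}\mathcal O_{Z,\hat a})/M$, gives $b\in M$. ∎

*Proof of Theorem 3.1.* By 3.1.3, finitely many elements $\varphi_jt^{-p_j}$ with $\varphi_j\in\mathcal J_{p_j,a}$ generate $\mathcal B_{\hat a}$. Those with $p_j\le0$ are multiples of $1$, so we may take all $p_j\ge0$, with $\varphi_1=1$ and $p_1=0$. By coherence they generate $\mathcal B$ near $\hat a$. Shrink $X$ so that each $\varphi_j$ is a section of $\mathcal J_{p_j}$ and these elements generate $\mathcal B_{\hat x}$ for every $x\in Y$.

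The inclusion $\supset$ follows from 3.0, and off $Y$ both sides equal $\mathcal O_X$. Let $x\in Y$ and $f\in\mathcal J_{p,x}$. By 3.1.2 iii) we can write
$$ft^{-p}=\sum_jG_j\,\varphi_jt^{-p_j},\qquad G_j\in\mathcal O_{Z,\hat x}.$$
Take the coefficient of $t^{-p}$ and use 3.1.2 i):
$$f=\sum_j\varphi_j\,[G_j]_{p-p_j}\in\sum_j\varphi_j\,\mathcal I_x^{\lceil(p-p_j)/q\rceil}.\qquad∎$$

**3.2. Example.** Take $X=\mathbb C$, $\mathcal I=(x^2)$ and $q=2$. Then $Z$ is the umbrella $x^2=t^2y$, and $\mathcal B$ is generated by $1$ and $x/t$. The formula reads $(x^p)=\mathcal I^{\lceil p/2\rceil}+x\,\mathcal I^{\lceil(p-1)/2\rceil}$.

**3.3. Corollary.** *Each $\mathcal J_p$ is coherent. Locally, $\mathcal J_{p+q}=\mathcal I\mathcal J_p$ for $p\ge\max p_j$. Consequently the algebra*
$$\overline{\mathcal P}^{1/q}(\mathcal I)=\bigoplus_{p\ge0}\mathcal J_pT^{p/q}$$
*is locally a finite module over $\bigoplus_n\mathcal I^nT^n$, and so is locally of finite type over $\mathcal O_X$.*

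The first two assertions are read off from 3.1. The module is then generated by the $\mathcal J_pT^{p/q}$ with $p<q+\max p_j$.

To pass from finite type to finite presentation we use the following known lemma, which [LT] quotes from its authors' thesis.

**3.4. Lemma.** *Let $\mathcal A=\mathcal O_X[\xi_1,\dots,\xi_\ell]/\mathcal K$, where the $\xi_i$ have positive integer degrees and $\mathcal K$ is a homogeneous ideal. If each component $\mathcal A_p$ is coherent, then $\mathcal K$ is locally finitely generated.*

*Proof.* Each $\mathcal K_p$ is coherent, being the kernel of a map from a free module of finite rank to $\mathcal A_p$. The ideals generated by $\mathcal K_0,\dots,\mathcal K_n$ on $X\times\mathbb C^\ell$ are therefore coherent. By (N), they are stationary near a given point $(a,0)$, from some index $n$ on.

Choose finitely many homogeneous sections $P_i$ generating $\mathcal K_0,\dots,\mathcal K_n$ near $a$. For $x$ in a fixed neighbourhood of $a$ and for any $p$, every $P\in\mathcal K_{p,x}$ can be written $\sum G_iP_i$ with $G_i\in\mathcal O_{X,x}\{\xi\}$. Keeping only the terms of degree $p$ replaces the $G_i$ by polynomials. ∎

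**3.5. Corollary.** *The algebras $\overline{\mathcal P}^{1/q}(\mathcal I)$ and $\bigoplus_{p\ge0}\mathcal J_p/\mathcal J_{p+1}$ are locally of finite presentation over $\mathcal O_X$. The second is also locally of finite presentation over $\mathcal O_X/\mathcal I$.*

*Proof.* The second algebra is a quotient of the first, so 3.3 and 3.4 apply to both. Since $\mathcal I\mathcal J_p\subset\mathcal J_{p+1}$, a presentation of the second can be reduced modulo $\mathcal I$. ∎

## 4. Recapitulation

We keep the notation of 0.1, 2.1 and 3.0.

**4.1. Theorem** (Lejeune-Jalabert and Teissier). *Let $K\subset X$ be compact, let $f\in\Gamma(X,\mathcal O_X)$, and let $p,q$ be positive integers. The following are equivalent:*

1\) *$f_x^q\in\overline{\mathcal I_x^p}$ for every $x\in K$.*

2\) *$\bar\nu^K(f)\ge p/q$.*

3\) *At every $x\in K$ there is an equation $f^k+a_1f^{k-1}+\dots+a_k=0$ with $\nu_{\mathcal I_x}(a_i)\ge ip/q$.*

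4\) *$v(f\circ h)\ge\frac pq\,v(\mathcal I\circ h)$ for every arc $h$ with $h(0)\in K$.*

5\) *For every proper morphism $\sigma:X''\to X$ whose image contains $K$, with $X''$ normal and $\mathcal I\mathcal O_{X''}$ invertible, $f^q\in\mathcal I^p\mathcal O_{X''}$ near $\sigma^{-1}(K)$.*

6\) *Near each point of $K$, an inequality $|f|^{q/p}\le C\|g\|$ holds for local generators $g$ of $\mathcal I$. If $g$ generates $\mathcal I$ near all of $K$, one constant serves on a neighbourhood of $K$.*

*If $K$ is a polycylinder, or more generally has a basis of Stein neighbourhoods, these are also equivalent to:*

3′) *There is an equation $f^k+a_1f^{k-1}+\dots+a_k=0$ in $\Gamma(K,\mathcal O_X)$ with $a_i\in\Gamma(K,\mathcal I)^{\lceil ip/q\rceil}$.*

*Moreover:*

A) *If $K$ meets $Y$, there is $\alpha\in A(K)$ such that*
$$\bar\nu^K(f)=\frac{\mu_\alpha}{e_\alpha}=\inf_h\frac{v(f\circ h)}{v(\mathcal I\circ h)},$$
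*where $h$ runs over the arcs centred on $K\cap Y$ and not contained in $Y$. The ratio equals $\mu_\alpha/e_\alpha$ for every arc $h=\pi\circ h'$ with $h'$ transverse to $D_\alpha$ at a point of $V_\alpha$. Every neighbourhood of $K$ contains the centre of such an arc. If $K$ misses $Y$, then $\bar\nu^K(f)=\infty$.*

B) *The ideals $\overline{\mathcal I^{p/q}}$ are coherent. For every $q$, the algebra $\bigoplus_{p\ge0}\overline{\mathcal I^{p/q}}\,T^{p/q}$ is locally of finite presentation. The algebra*
$$\overline{\rm gr}_{\mathcal I}\mathcal O_X=\bigoplus_{r\in\mathbb R_{\ge0}}\overline{\mathcal I^r}\big/\overline{\mathcal I^{r+}}$$
*is locally equal to $\bigoplus_{p\ge0}\overline{\mathcal I^{p/q}}\big/\overline{\mathcal I^{(p+1)/q}}$ for a suitable $q$. It is locally of finite presentation over $\mathcal O_X$ and over $\mathcal O_X/\mathcal I$.*

*Proof.* Conditions 1), 2), 3), 4) and 6) are those of 1.2 at each point of $K$; the last sentence of 6) follows by compactness. They are equivalent to 5) by 2.2, since $\pi$ is one of the morphisms allowed in 5).

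Clearly 3′) implies 3). Conversely, an equation as in 3) holds on a neighbourhood of its point, and it may be multiplied by any power of $f$. By compactness, one degree $k$ serves near all of $K$. By Theorem A, finitely many sections $g_i$ generate $\mathcal I$ near $K$. So on a small Stein neighbourhood of $K$, the function $f^k$ is a section of the ideal generated by
$$f^{k-i}g^\beta,\qquad 1\le i\le k,\quad|\beta|=\lceil ip/q\rceil.$$
By Theorem B it is a combination of these functions with holomorphic coefficients on that neighbourhood. This is 3′).

A) The equalities are 2.3 and 1.3. For a transverse arc we have $v(u\circ h')=1$, so $v(f\circ h)=\mu_\alpha$ and $v(\mathcal I\circ h)=e_\alpha$. For every neighbourhood $U$ of $K$, the set $\pi^{-1}(U)$ meets the dense subset $V_\alpha$ of $D_\alpha$.

B) The first two assertions are 3.3 and 3.5. On a relatively compact open set, choose $q$ as in 2.4. There, for every real $r\ge0$,
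$$\overline{\mathcal I^r}=\mathcal J_{\lceil qr\rceil},\qquad\overline{\mathcal I^{r+}}=\mathcal J_{\lfloor qr\rfloor+1}.$$
Hence $\overline{\rm gr}_{\mathcal I}\mathcal O_X=\bigoplus_p\mathcal J_p/\mathcal J_{p+1}$ on that set, and 3.5 applies. ∎

## Two complements

**Complement 1: The Łojasiewicz exponent.** Let $\theta_K$ be the infimum of the $\theta>0$ for which $|f|^\theta\le C\|g\|$ holds near each point of $K$. These $\theta$ form a half-line, possibly empty. By 4.1, a positive rational belongs to it exactly when it is at least $1/\bar\nu^K(f)$. Hence $\theta_K=1/\bar\nu^K(f)$. When this number is finite and nonzero, it is rational by A), and so the infimum is attained. This recovers [LT, 6.3 and 6.4].

**Complement 2: Arbitrary blowings-up.** Let $\mathcal J$ be a coherent ideal. In [LT, 2.1] there is a further criterion for $\mathcal J_x\subset\overline{\mathcal I_x}$: the inverse image of $\mathcal J$ lies in that of $\mathcal I$, over a neighbourhood of $x$, after blowing up some ideal with nowhere dense zero set.

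This condition implies 1.2 e) with $r=1$ for every element of $\mathcal J_x$, by the argument for iii) ⇒ i) in 2.2. Conversely, integral equations for generators of $\mathcal J_x$ give $(\mathcal I+\mathcal J)^k=\mathcal I(\mathcal I+\mathcal J)^{k-1}$ near $x$ for large $k$. On the blowing-up of $\mathcal I+\mathcal J$, the invertible factor $(\mathcal I+\mathcal J)^{k-1}$ can be cancelled.

## Bibliography

[BDHM] S. Bisui, S. Das, T. H. Hà, J. Montaño, *Rational powers, invariant ideals, and the summation formula*, arXiv:2402.12350.

[BR] F. Bernard, A. Rangachev, *Hölder continuity of meromorphic functions and equisingularity*, arXiv:2611.27974.

[GT] A. Giles Flores, B. Teissier, *Local polar varieties in the geometric study of singularities*, arXiv:1607.07979.

[H] T. H. Hà, *An algebraic theory of Łojasiewicz exponents*, arXiv:2602.18410.

[HS] C. Huneke, I. Swanson, *Integral closure of ideals, rings, and modules*, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

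[L] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[LT] M. Lejeune-Jalabert, B. Teissier, *Clôture intégrale des idéaux et équisingularité*, with an appendix by J.-J. Risler, Ann. Fac. Sci. Toulouse Math. (6) 17 (2008), 781–859; arXiv:0803.2369.

[N] M. Nagata, *Note on a paper of Samuel concerning asymptotic properties of ideals*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30 (1957), 165–175.

[Ra] J. L. Rabinowitsch, *Zum Hilbertschen Nullstellensatz*, Math. Ann. 102 (1930), 520.

[Re] D. Rees, *Valuations associated with ideals, II*, J. London Math. Soc. 31 (1956), 221–228.

[Sa] P. Samuel, *Some asymptotic properties of powers of ideals*, Ann. of Math. (2) 56 (1952), 11–21.

[ZS] O. Zariski, P. Samuel, *Commutative algebra*, Vol. II, Van Nostrand, 1960.
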